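\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{corollaryLetter}[theoremLetter]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\def\bC{\mathbf C}\def\bP{\mathbf P}\def\bZ{\mathbf Z}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\dd{\mathrm d}
\def\hS{\widehat S}\def\hW{\widehat W}
\def\KKK{\mathrm{K3}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
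\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Coble type hypersurfaces via symmetric squares of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piroddi, Ríos Ortiz, Rojas, and Song proved that a general polarized hyperkähler fourfold of $\KKK^{[2]}$-type with divisibility $1$ and square $4$ (respectively $6$) is the singular scheme of exactly one quartic in $\bP^9$ (respectively one cubic in $\bP^{14}$).
We give a short proof that treats both cases at once. It uses a degeneration to the symmetric square of a K3 surface of genus $3$ or $4$, where the required computations can be done by hand with symmetric matrices and differential forms.
\end{abstract}

\maketitle

\section{Introduction}
The Coble cubic in $\bP^8$ and the Coble quartic in $\bP^7$ are characterized by their singular loci, which are an abelian surface and a Kummer threefold (see \cite{Beauville}). Piroddi, Ríos Ortiz, Rojas, and Song \cite{PRRS} recently discovered that two locally complete families of hyperkähler fourfolds arise in the same way. The purpose of this paper is to give a simpler proof of their result.

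We work over $\bC$. Write $\cM_{2k}^{(1)}$ for the moduli space of pairs $(X,H)$, where $X$ is a hyperkähler fourfold of $\KKK^{[2]}$-type and $H$ is a polarization of Beauville--Bogomolov--Fujiki square $2k$ and divisibility $1$. This space is irreducible of dimension $20$ \cite[Section~3.5]{Debarre}. For a hypersurface $Y$, we denote by $\Sing(Y)$ the scheme defined by the partial derivatives of its equation. The statements to be proved, all due to \cite{PRRS}, are the following.

\begin{theoremLetter}\label{thm:A}
Let $(X,H)\in\cM_4^{(1)}$ be general, and embed $X$ in $\bP^9$ by $|H|$. Then exactly one quartic hypersurface $Y$ satisfies $\Sing(Y)=X$ as schemes.
\end{theoremLetter}

\begin{theoremLetter}\label{thm:B}
Let $(X,H)\in\cM_6^{(1)}$ be general, and embed $X$ in $\bP^{14}$ by $|H|$. Then exactly one cubic hypersurface $Y$ satisfies $\Sing(Y)=X$ as schemes.
\end{theoremLetter}

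The very ampleness of $H$, known from \cite{Debarre,RRS}, is reproved along the way. We also recover the description of the ideal of $X$ obtained in \cite{RRS,PRRS}.

\begin{corollaryLetter}\label{cor:C}
In both cases, the polars of $Y$ together with $20$ forms of degree $\deg Y$ minimally generate the homogeneous ideal of $X$.
\end{corollaryLetter}

To our knowledge, the only earlier proof is that of \cite{PRRS}. It specializes $X$ to the Hilbert square of a K3 surface of genus $7$ or $8$, and depends on the study of these fourfolds in \cite{RRS} through Mukai models, degeneracy loci, and the Gulliksen--Negård complex. The two cases are handled separately. The second one also needs Borel--Weil--Bott computations, the cohomology of tautological bundles, quintic scrolls in Pfaffian cubic fourfolds, and the syzygies of $\operatorname{Gr}(2,6)$.

None of this is needed if one accepts a singular special fiber. We use $X_0=\Sym^2S$, where $S$ is an anticanonical surface in a threefold $W$ which is either $\bP^3$ or a quadric. Besides standard algebraic geometry and the basic theory of hyperkähler manifolds, our only input is the classical fact that the $3\times3$ minors generate the ideal of symmetric matrices of rank at most $2$. No result of \cite{PRRS} or \cite{RRS} is assumed.

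We do borrow several ideas from \cite{PRRS}. One is to deform a singular hypersurface by means of the vanishing of $H^1(\cI^2(d))$. The symmetric squares themselves appear in \cite[Sections~4.2 and~5.3]{PRRS} in an auxiliary role, together with their projective normality, the determinantal quartic, and the $15$ quadrics through the symmetric square of a quadric. The link between equations of degree $d$ and moduli is explained in \cite[Section~2.3]{PRRS}; here it becomes a step of the proof. The main new ingredients are Propositions~\ref{prop:vanishing} and~\ref{prop:nondegenerate}.

\subsection*{Structure of the paper}
Section~\ref{sec:general} contains two general facts on singular hypersurfaces, Section~\ref{sec:sym} studies $X_0$, and Section~\ref{sec:proof} passes to the general fourfold. With $d=4$ for Theorem~\ref{thm:A} and $d=3$ for Theorem~\ref{thm:B}, the argument runs as follows.

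\textbf{Step 1.} An explicit form $f_0$ of degree $d$ is singular along $X_0$, and $H^1(\cI^2_{X_0}(d))=0$. Hence $f_0$ deforms to a form $f$ singular along $X$.

\textbf{Step 2.} The Hessian of $f_0$ has a kernel of rank $2$ in the normal bundle of $X_0$. No part of this kernel can survive on a fourfold of Picard rank $1$, so $X$ is a connected component of the singular scheme of $f$.

\textbf{Step 3.} A dimension count identifies $H^0(\cI_X(d))$ with the tangent space to the family of all such forms $f$. This gives uniqueness and excludes any further singular point.

\section{Hypersurfaces singular along a subvariety}\label{sec:general}

\subsection{The Hessian}
Let $X\subset\bP=\bP^N$ be a locally closed subscheme which is a local complete intersection, with normal bundle $\cN_X$. A form $f$ of degree $d$ that lies in $\cI_X^2$ along $X$ has a class in $\cI_X^2/\cI_X^3(d)=(\Sym^2\cN_X^\vee)(d)$. We view this class as a symmetric map, the \emph{Hessian}
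\[
h_f\colon\cN_X\longrightarrow\cN_X^\vee(d),
\]
which sends the class of a local vector field $\xi$ to $\xi(f)\bmod\cI_X^2$. For this map and the use of its discriminant, see \cite[Section~3]{Aluffi} and \cite[Section~2.1]{PRRS}.

\begin{lemma}\label{lem:local}
If $h_f$ is an isomorphism, then the schemes $\Sing(\{f=0\})$ and $X$ agree in a neighborhood of $X$.
\end{lemma}
\begin{proof}
The partial derivatives of $f$ lie in $\cI_X$, and they generate $\cI_X/\cI_X^2$ because $h_f$ is surjective. Nakayama's lemma concludes.
\end{proof}

\subsection{Singular points in families}
The next lemma is a classical form of Bertini's theorem; compare \cite[Section~2.3]{PRRS}.

\begin{lemma}\label{lem:bertini}
Let $\Sigma$ be an irreducible subvariety of the vector space $H^0(\cO_\bP(d))$, and let $f\in\Sigma$ be general. Then every $g\in T_f\Sigma$ vanishes at every singular point of $\{f=0\}$.
\end{lemma}
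\begin{proof}
Let $\Gamma\subset\Sigma\times\bC^{N+1}$ be the set of pairs $(f,p)$ with $\dd f_p=0$, and split it into finitely many smooth strata. By generic smoothness, each stratum is submersive over $\Sigma$ at all of its points lying above a general $f$. So for $(f,p)\in\Gamma$, any $g\in T_f\Sigma$ lifts to a vector $(g,v)$ tangent to the stratum through $(f,p)$. The function $(f,p)\mapsto f(p)$ vanishes on $\Gamma$ by Euler's identity. Differentiating it gives $0=g(p)+\dd f_p(v)=g(p)$.
\end{proof}

\section{Symmetric squares of K3 surfaces of genus \texorpdfstring{$3$ and $4$}{3 and 4}}\label{sec:sym}
From now on we fix one row of the following table, where $Q\coloneqq x_0^2+\dots+x_4^2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\cM & d & N & n & W\subset\bP^n\\ \hline
\cM_4^{(1)} & 4 & 9 & 3 & \bP^3\\
\cM_6^{(1)} & 3 & 14 & 4 & \{Q=0\}
\end{array}
\]
In both rows we have $\omega_W=\cO_W(-d)$, $H^1(\cO_W)=H^1(\cT_W)=0$, and
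\begin{equation}\label{eq:numerical}
d(N-4)=2(N+1).
\end{equation}
Choose a form $F$ of degree $d$ cutting out a smooth surface $S\subset W$. This is a K3 surface of degree $2n-2$.

\subsection{Equations}
We identify $\bP=\bP^N$ with the projective space of symmetric matrices $z=(z_{ij})$ of size $n+1$, and set
\[
\mu(x,y)\coloneqq xy^T+yx^T\qquad(x,y\in\bC^{n+1}).
\]
A polynomial in $x$ and $y$ is called \emph{symmetric} if it is invariant under the exchange of $x$ and $y$.

\begin{lemma}\label{lem:equations}
Every symmetric polynomial of bidegree $(k,k)$ is the pullback by $\mu$ of a form of degree $k$. The map $\mu$ induces projectively normal embeddings of
\[
X_0\coloneqq\Sym^2S\ \subset\ Z\coloneqq\Sym^2W
\]
in $\bP$, and the homogeneous ideal of $X_0$ is generated in degrees at most $d$.
\end{lemma}
\begin{proof}
Let $R\subset\bC[x,y]$ be the algebra generated by the $m_{ij}\coloneqq\mu^*z_{ij}=x_iy_j+x_jy_i$. Repeated use of the identity
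\[
2x_iy_jy_l=m_{ij}y_l+m_{il}y_j-m_{jl}y_i
\]
shows that:
\begin{itemize}
\item[(a)] for $k\ge1$, a polynomial of bidegree $(k,k)$ is an $R$-linear combination of the $x_iy_j$;
\item[(b)] for $k\ge e\ge1$, a polynomial of bidegree $(k-e,k)$ is an $R$-linear combination of monomials of degree $e$ in $y$.
\end{itemize}
Symmetrizing (a) gives the first assertion. Since $S$ and $W$ are projectively normal, $\bC[z]$ therefore surjects onto the rings $\bigoplus_k\Sym^2H^0(\cO_S(k))$ and $\bigoplus_k\Sym^2H^0(\cO_W(k))$. These are the section rings of the ample line bundles induced by $\cO(1,1)$ on $X_0$ and $Z$, which proves the second assertion.

If a form of degree $k$ vanishes on $X_0$, its pullback is a sum of symmetrizations of products $P(x)a(x,y)$. Here $P$ is one of the equations of $S$, of degree $e\le d$, and $a$ has bidegree $(k-e,k)$. By (b), the ideal of $X_0$ in $R$ is thus generated by the elements $P(x)G(y)+G(x)P(y)$ with $\deg G=\deg P$. Finally, the kernel of $\bC[z]\to R$ is the ideal of symmetric matrices of rank at most $2$. It is generated by the $3\times3$ minors \cite{Kutz}, and $3\le d$.
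\end{proof}

From $h^0(\cO_S(k))=(n-1)k^2+2$ we get $h^0(\cI_{X_0}(k))=\binom{N+k}{k}-\binom{(n-1)k^2+3}{2}$ for $k\ge1$. For $k=d-2,d-1,d$, the values are $0,10,120$ in the first row of the table and $0,15,245$ in the second. In both cases,
\begin{equation}\label{eq:count}
h^0(\cI_{X_0}(d-2))=0,\qquad h^0(\cI_{X_0}(d-1))=N+1,\qquad h^0(\cI_{X_0}(d))=(N+1)^2+20.
\end{equation}

Let $X_0^\circ\subset X_0$ and $Z^\circ\subset Z$ be the smooth open subsets parametrizing pairs of distinct points. They have étale double covers $S^2\smallsetminus\Delta$ and $W^2\smallsetminus\Delta$, where $\Delta$ denotes the diagonal. At its remaining points, $X_0$ has the hypersurface singularity $\bC^2\times(\bC^2/{\pm1})$. Hence $X_0$ is a local complete intersection, and $\cN_{X_0}$ is a vector bundle.

\subsection{The degenerate hypersurface}
Define
\[
f_0(z)\coloneqq
\begin{cases}
\det z&\text{if }d=4,\\
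8\tr(z^3)-6\tr(z)\tr(z^2)+\tr(z)^3&\text{if }d=3.
\end{cases}
\]

\begin{lemma}\label{lem:Z}\leavevmode
\begin{enumerate}
\item The form $f_0$ is singular along $Z$, and its Hessian $\cN_{Z^\circ}\to\cN_{Z^\circ}^\vee(d)$ is an isomorphism.
\item The natural map $H^0(\bP,\cI_Z(d))\to H^0(Z^\circ,\cN^\vee_{Z^\circ}(d))$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $d=4$, the determinant is singular at all matrices of rank at most $2$. For $d=3$, the gradient of $f_0$ with respect to the trace form is $12E-3\tr(E)\mathrm{Id}$, where $E\coloneqq2z^2-\tr(z)z$. If $z=\mu(x,y)$ with $x^Tx=y^Ty=0$, then $z^2=(x^Ty)z$ and $\tr z=2x^Ty$, so $E=0$.

Taking $x=(1,i,0,\dots,0)$ and $y=\frac12(1,-i,0,\dots,0)$ gives the point $z_0=\diag(1,1,0,\dots,0)$ of $Z^\circ$. Write $z=z_0+\begin{psmallmatrix}a&b\\ b^T&c\end{psmallmatrix}$, with $a$ of size $2$. For $d=4$, the quadratic term of $f_0$ in $(a,b,c)$ is $\det c$, which has rank $3$. For $d=3$, it is
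\[
6\bigl(2\tr(a^2)-\tr(a)^2\bigr)-6\bigl(2\tr(c^2)-\tr(c)^2\bigr).
\]
Splitting $a$ and $c$ into their traceless and scalar parts, we see that this has rank $2+6=8$. In both cases the rank is $N-6=\operatorname{codim}Z$, so the Hessian is invertible at $z_0$.

The determinant of the Hessian is a section of $(\det\cN_{Z^\circ})^{-2}\otimes\cO(d(N-6))$. By adjunction, $\det\cN_{Z^\circ}$ pulls back to $\cO(N+1-d,N+1-d)$ on $W^2\smallsetminus\Delta$. By \eqref{eq:numerical}, the determinant therefore pulls back to a regular function on $W^2\smallsetminus\Delta$. This function is constant, so it vanishes nowhere.

(2) As in Schlessinger's proof of the rigidity of quotient singularities \cite{Schlessinger}, we use that $\Delta$ has codimension $3$ in $W^2$, so that removing it does not change $H^0$ or $H^1$ of a vector bundle. By the Künneth formula, $H^1(\cO_{W^2})=H^1(\cT_{W^2})=0$. Taking invariants, we find that $H^1(\cO_{Z^\circ})=H^1(\cT_{Z^\circ})=0$, and that every section of $\cO_{Z^\circ}(1)$ is a linear form. The normal sequence and the Euler sequence now show that every section of $\cN_{Z^\circ}$ comes from a linear vector field $\xi$ on $\bC^{N+1}$. By (1), every section of $\cN_{Z^\circ}^\vee(d)$ is then the class of some $\xi(f_0)\in H^0(\cI_Z(d))$.
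\end{proof}

The class of $f_0$ in the vector bundle $\cN_{X_0}^\vee(d)$ vanishes on $X_0^\circ$, hence everywhere. Thus $f_0\in H^0(\cI^2_{X_0}(d))$. Over $X_0^\circ$, its Hessian along $X_0$ factors as
\[
\cN_{X_0^\circ}\twoheadrightarrow\cN_{Z^\circ}|_{X_0^\circ}\xrightarrow{\ \sim\ }\cN^\vee_{Z^\circ}(d)|_{X_0^\circ}\hookrightarrow\cN^\vee_{X_0^\circ}(d).
\]
It therefore has constant corank $2$ there, with
\begin{equation}\label{eq:kernel}
\ker\bigl(h_{f_0}|_{X_0^\circ}\bigr)=\cN_{X_0^\circ/Z^\circ}.
\end{equation}

\subsection{Cohomology computation}
Following Wahl \cite{Wahl}, we study the square of the ideal sheaf through differential forms on affine cones. On the smooth locus of a projective variety, a section of $\cN^\vee(d)$ is the same as an expression $\sum a_{ij}\,\dd z_{ij}$, with $a_{ij}$ sections of $\cO(d-1)$, that annihilates the tangent spaces of the cone. The class of an equation $g$ corresponds to $\dd g$.

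\begin{proposition}\label{prop:vanishing}
We have $H^1(\bP,\cI^2_{X_0}(d))=0$.
\end{proposition}
\begin{proof}
Since $H^1(\cI_{X_0}(d))=0$, we must prove that $H^0(\cI_{X_0}(d))\to H^0(\cN_{X_0}^\vee(d))$ is surjective. Let $\hS\subset\hW\subset\bC^{n+1}\smallsetminus\{0\}$ be the cones over $S$ and $W$, and regard $\mu$ as a map on $\hW\times\hW$.

A section of $\cN^\vee_{X_0}(d)$ gives a section of $\Omega_\bP(d)|_{X_0}\subset\cO_{X_0}(d-1)^{\oplus(N+1)}$. By projective normality, it is represented by a $1$-form $\omega=\sum a_{ij}\,\dd z_{ij}$ whose coefficients are forms of degree $d-1$, and $\mu^*\omega$ restricts to zero on $\hS\times\hS$. It suffices to find $g\in H^0(\cI_{X_0}(d))$ such that $\omega=\dd g$ at the points of the cone over $X_0^\circ$. In particular, we are free to subtract such differentials from $\omega$.

\textbf{Step 1: reduction to a single $1$-form on $\hW$.}
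Let $A\coloneqq H^0(\cO_W(d))$, and let $A'$ be the space of $1$-forms on $\hW$ that can be written as $\sum b_i\,\dd x_i$ with $b_i$ forms of degree $d-1$. The kernel of restriction to $\hS$ is $\bC F$ on $A$. We claim that it is $\bC\,\dd F$ on $A'$.

Indeed, if $\sum b_i\,\dd x_i$ annihilates the tangent spaces of $\hS$, then at the points of $\hS$ it equals $\lambda\,\dd F+\ell\,\dd Q$ (omit the last term when $d=4$). Here $\lambda$ and $\ell$ are regular functions on $\hS$, homogeneous of degrees $0$ and $1$, so they are a constant and a linear form. The coefficients of $\sum b_i\,\dd x_i-\lambda\,\dd F-\ell\,\dd Q$ have degree $d-1$ and vanish on $S$, hence on $W$. As $\dd Q$ restricts to zero on $\hW$, the claim follows.

The part of $\mu^*\omega$ involving the $\dd x_i$ belongs to $A'\otimes A$ and restricts to zero on $\hS\times\hS$. It is therefore equal to
\[
G(y)\,\dd F(x)+F(y)\,\alpha(x)\qquad\text{for some }G\in A,\ \alpha\in A'.
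\]
By Lemma~\ref{lem:equations}, there is $g_G\in H^0(\cI_{X_0}(d))$ with $\mu^*g_G=F(x)G(y)+G(x)F(y)$. Replace $\omega$ by $\omega-\dd g_G$ and $\alpha$ by $\alpha-\dd G$. Since $\mu^*\omega$ is invariant under the exchange of $x$ and $y$, we now have
\[
\mu^*\omega=F(y)\,\alpha(x)+F(x)\,\alpha(y).
\]

\textbf{Step 2: the diagonal.}
Let $p\in\hS$ and $w\in T_p\hW$. At the point $(p,p)$, the vector $(w,-w)$ is killed by the differential of $\mu$. It thus lies in the kernel of
\[
(\mu^*\dd\omega)_{(p,p)}=\dd F(y)\wedge\alpha(x)+\dd F(x)\wedge\alpha(y).
\]
Pairing it with $(v,0)$ for $v\in T_p\hS$ gives $\dd F_p(w)\,\alpha_p(v)=0$. Since $S$ is smooth, we can choose $w$ with $\dd F_p(w)\ne0$. Hence $\alpha$ restricts to zero on $\hS$, and by the claim above $\alpha=\lambda\,\dd F$ with $\lambda\in\bC$. After subtracting $\frac\lambda2\dd g_F$ from $\omega$, we have $\mu^*\omega=0$ on all of $\hW\times\hW$.

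Over $W^2\smallsetminus\Delta$, the map $\mu$ is a submersion onto the cone over $Z^\circ$. So $\omega$ now defines a section of $\cN_{Z^\circ}^\vee(d)$, and Lemma~\ref{lem:Z}.(2) provides the required $g$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{Deforming the symmetric square}
We use two standard facts about a hyperkähler manifold with a primitive line bundle $L$ of positive square. First, the manifold is projective \cite[Theorem~3.11 and Erratum]{Huybrechts}. Second, the deformations of the pair form a smooth hypersurface in the Kuranishi space \cite[1.14]{Huybrechts}, and by the local Torelli theorem a very general such deformation has Picard group generated by $L$.

Let $\cH^\circ$ be the open subset of the Hilbert scheme of $\bP$ parametrizing members $(X,H)$ of $\cM$ embedded by the complete linear system $|H|$. Let $\cH$ be its closure, with the reduced structure.

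\begin{lemma}\label{lem:smoothing}
The variety $\cH$ is irreducible of dimension $(N+1)^2+19$, and it contains $[X_0]$. The map $\cH^\circ\to\cM$ is dominant.
\end{lemma}
\begin{proof}
Let $L$ be the pullback of $\cO_{X_0}(1)$ under the Hilbert--Chow morphism $S^{[2]}\to X_0$. It has square $2n-2$, and it has divisibility $1$ because $\cO_S(1)$ is primitive in the unimodular lattice $H^2(S,\bZ)$. It is nef and big, so $H^i(L^k)=0$ for $i,k\ge1$ by Kawamata--Viehweg vanishing.

Let $(\widetilde X_b,L_b)_{b\in B}$ be the universal deformation of $(S^{[2]},L)$ over a small ball. By the vanishing, the basis $(z_{ij})$ of $H^0(L)$ extends to bases of the $H^0(L_b)$, and we obtain maps
\[
\rho_{k,b}\colon\bC[z]_k\longrightarrow H^0(\widetilde X_b,L_b^k).
\]
They are surjective for $b=0$ by Lemma~\ref{lem:equations}. For each $k$, they therefore form a surjection of vector bundles outside an analytic subset of $B$ not containing $0$.

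For very general $b$, all the $\rho_{k,b}$ are thus surjective. Moreover $L_b$ is ample, being an effective generator of the Picard group of a projective variety. Hence $L_b$ is very ample and defines a point $[\widetilde X_b]\in\cH^\circ$, with the same Hilbert polynomial as $X_0$. As such $b$ tend to $0$, the subspace $\ker\rho_{k,b}$ tends to $H^0(\cI_{X_0}(k))$. For $k\gg0$, the degree $k$ part of the ideal embeds the Hilbert scheme in a Grassmannian, so $[\widetilde X_b]$ tends to $[X_0]$.

Finally, the quotient of $\cH^\circ$ by the connected group $\PGL(N+1)$ is the open subset of $\cM$ where $H$ is very ample, which we have just seen to be nonempty. The stabilizers are finite since $H^0(\cT_X)=0$. As $\cM$ is irreducible of dimension $20$, the remaining assertions follow.
\end{proof}

Recall that if $\cF$ is a flat family of coherent sheaves on $\bP$ and $H^1(\cF_0)=0$, then the spaces $H^0(\cF_t)$ form a vector bundle near $0$ \cite[Theorem~III.12.11]{Hartshorne}. By Lemma~\ref{lem:equations}, this applies to each of the families $\cI_X(k)$ near $[X_0]\in\cH$.

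It also applies to $\cI_X^2(d)$, by Proposition~\ref{prop:vanishing}. Indeed, near $[X_0]$ the universal subscheme is a flat family of local complete intersections, so its conormal sheaf $\cI/\cI^2$ is locally free on it. Then $\cO/\cI^2$ is flat over the base, and so $\cI^2$ is flat with fibers $\cI_X^2$.

Consequently, $[X_0]$ has an open neighborhood $\cU\subset\cH$, parametrizing local complete intersections, over which:
\begin{itemize}
\item[(i)] the equalities \eqref{eq:count} hold for $X$, and the ideal of $X$ is generated in degrees at most $d$;
\item[(ii)] the spaces $H^0(\cI_X^2(d))$ form a vector bundle, of some rank $e$.
\end{itemize}
For the second part of (i), note that regularity is bounded on $\cH$. The condition thus amounts to the surjectivity of finitely many multiplication maps $H^0(\cO_\bP(1))\otimes H^0(\cI_X(k))\to H^0(\cI_X(k+1))$ with $k\ge d$, and this is open.

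Let $\cP$ be the total space of the bundle in (ii). It is an irreducible variety parametrizing pairs $(X,f)$, and
\begin{equation}\label{eq:dimP}
\dim\cP=(N+1)^2+19+e.
\end{equation}
It contains $(X_0,f_0)$, so $e\ge1$.

\subsection{Nondegeneracy of the Hessian}

\begin{proposition}\label{prop:nondegenerate}
For a general $(X,f)\in\cP$, the Hessian $h_f\colon\cN_X\to\cN_X^\vee(d)$ is an isomorphism.
\end{proposition}
\begin{proof}
Set $k_1\coloneqq1$ and $k_2\coloneqq d$. For $r\in\{1,2\}$, contraction with $h_f$ defines a map of vector bundles
\[
\gamma_r\colon(\bw r\cN_X)(-k_r)\longrightarrow\bw{r-1}\cN_X\otimes\cN_X^\vee(d-k_r).
\]
Up to the twist, its kernel at a point $p$ is $\bw r\ker h_f(p)$.

\textbf{Step 1.} For $(X_0,f_0)$, the maps $\gamma_1$ and $\gamma_2$ are injective on global sections.

By \eqref{eq:kernel}, it suffices to show that $(\bw r\cN_{X_0^\circ/Z^\circ})(-k_r)$ has no nonzero section. The bundle $\cN_{X_0^\circ/Z^\circ}$ pulls back to $\cN_{S^2/W^2}=\cO(d,0)\oplus\cO(0,d)$ on $S^2\smallsetminus\Delta$, and sections extend across $\Delta$, which has codimension $2$. For $r=1$, we conclude because $\cO(d-1,-1)\oplus\cO(-1,d-1)$ has no sections on $S^2$. For $r=2$, the pullback of a section is invariant under the exchange of factors. On the other hand, the dual line bundle is trivialized by $\dd F(x)\wedge\dd F(y)$, which is anti-invariant. Their pairing is an anti-invariant constant function, so it is zero.

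\textbf{Step 2.} The injectivity of $\gamma_r$ on global sections is an open condition on $\cP$. This is the semicontinuity of the degree $0$ hypercohomology of the two-term complex $\gamma_r$ \cite[Théorème~7.7.5]{EGA}. The existence of a point of $X$ where $h_f$ has corank at most $2$ is open as well. Both conditions hold at $(X_0,f_0)$, and $\cP$ is irreducible. So they hold for a very general pair $(X,f)$, for which moreover $[X]\in\cH^\circ$ and $\Pic(X)=\bZ H$. As the conclusion of the proposition is also an open condition, it is enough to prove it for this pair.

Let $\cK\coloneqq\ker h_f$, let $r\le2$ be its rank, and write $\det\cK=\cO_X(m)$. Since $\cN_X/\cK$ is torsion-free, $\cK$ is a subbundle outside a closed subset of codimension at least $2$. There, $h_f$ induces a generically nondegenerate symmetric form on $\cN_X/\cK$. Using $\det\cN_X=\cO_X(N+1)$ and \eqref{eq:numerical}, we see that its discriminant extends to a nonzero section of
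\[
\cO_X\bigl(d(N-4-r)-2(N+1-m)\bigr)=\cO_X(2m-rd).
\]
If $r\in\{1,2\}$, then $2m\ge rd$ gives $m\ge k_r$. Multiplying the inclusion $\det\cK\to\bw r\cN_X$ by a nonzero section of $\cO_X(m-k_r)$, we obtain a nonzero global section of $(\bw r\cN_X)(-k_r)$ killed by $\gamma_r$. This is a contradiction. Hence $r=0$, and $\det h_f$ is a nonzero section of $\cO_X$.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\cP^\circ\subset\cP$ be the dense open subset where $[X]\in\cH^\circ$ and $h_f$ is an isomorphism. For $(X,f)\in\cP^\circ$, Lemma~\ref{lem:local} says that $X$ is a connected component of the scheme $\Sing(Y)$, where $Y\coloneqq\{f=0\}$. The map
\[
\cP^\circ\longrightarrow H^0(\cO_\bP(d)),\qquad(X,f)\longmapsto f
\]
therefore has finite fibers. So the closure $\Sigma$ of its image is irreducible of dimension $\dim\cP$.

Now take $(X,f)$ general. Lemma~\ref{lem:bertini} gives $T_f\Sigma\subset H^0(\cI_X(d))$. By \eqref{eq:dimP} and (i),
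\[
(N+1)^2+19+e=\dim T_f\Sigma\le h^0(\cI_X(d))=(N+1)^2+20.
\]
Since $e\ge1$, we conclude that
\[
e=1\qquad\text{and}\qquad T_f\Sigma=H^0(\cI_X(d)).
\]
The first equality says that $Y$ is the only hypersurface of degree $d$ singular along $X$. By the second equality and Lemma~\ref{lem:bertini}, every form in $H^0(\cI_X(d))$ vanishes at every singular point of $Y$. These forms cut out $X$ by (i), so $Y$ is smooth away from $X$. Together with Lemma~\ref{lem:local}, this proves that $\Sing(Y)=X$ as schemes. Since $\cP^\circ$ dominates $\cM$, both theorems follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We argue as in \cite{PRRS}. A linear syzygy among the polars of $f$ is a linear vector field $\xi$ with $\xi(f)=0$. Since $h_f$ is injective, $\xi$ is tangent to $X$, and since $H^0(\cT_X)=0$, it induces the zero vector field on $X$. As $X$ is irreducible and spans $\bP$, the field $\xi$ is a multiple of the Euler field, and then $\xi(f)=0$ forces $\xi=0$.

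The $N+1$ polars are thus linearly independent, and their multiples span a subspace of dimension $(N+1)^2$ in degree $d$. By (i), the ideal of $X$ is zero in degrees below $d-1$, is spanned by the polars in degree $d-1$, needs exactly $20$ further generators in degree $d$, and needs none in higher degrees.
\end{proof}

\end{document}
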